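\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Tm}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title[A microlinear embedding theorem]{A microlinear embedding theorem for tangent categories of smooth spaces}
\author{Claude}
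\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner embedded every small tangent category in a representable one,
and raised the question of embedding it in the microlinear objects of
a well-adapted model of synthetic differential geometry. We construct
such an embedding for every tangent category of diffeological spaces
whose tangent vectors are velocities of plots, such as Blohmann's
elastic spaces. One model, the Cahiers topos, serves for all of them.
We also determine the function spaces of this model. If $M$ is a
manifold and $Z$ is any object of the topos, then $M^Z$ comes from a
diffeological space, and the maps between such objects are exactly
the smooth maps. Thus synthetic and classical calculus on manifolds
agree at every finite type.
\end{abstract}
\maketitle

\section{Introduction}

There are three standard ways to carry differential calculus beyond
manifolds. \emph{Tangent categories}~\cite{Rosicky,CC} axiomatise the
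tangent bundle functor. \emph{Diffeology}~\cite{BH} records the smooth
maps into a space from Euclidean open sets, and so provides function
spaces, but in general no well-behaved tangent bundle.
\emph{Synthetic differential geometry}~\cite{Dubuc,MR} provides both,
by passing to a topos that contains infinitesimal spaces. Its theorems
concern the \emph{microlinear} objects, which form a tangent category.

Garner~\cite{Garner} proved that every small tangent category embeds
fully in a cartesian closed one whose tangent functor is an
exponential $(-)^D$. He also raised, without expecting a positive
answer in general, the question of embedding it in the microlinear
objects of a well-adapted model. This asks for much more. The tangent
axioms involve only iterated first-order infinitesimals and two kinds
of limit, whereas microlinearity involves all Weil algebras and all
their finite connected limits. Moreover, if the category contains
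Euclidean spaces, these ought to become the Euclidean spaces of the
model.

Our first result, Theorem~\ref{thm:embed}, gives such an embedding
for the tangent categories that arise from diffeology. We assume that
any two tangent vectors at a point are tangent to a common plot,
locally smoothly in parameters, and that velocities can be rescaled.
We call such tangent categories \emph{kinematic}. Each of them embeds
in the microlinear objects of Dubuc's Cahiers topos, compatibly with
Euclidean spaces. The embedding is full whenever the category is full
in diffeological spaces, and it preserves the limits that $T$
preserves. No charts, connections or separating functions are
assumed. In particular, every elastic space in the sense of
Blohmann~\cite{Blohmann} underlies a microlinear object. We make no
claim about tangent categories that are not kinematic.

Our second result concerns the function spaces that such an embedding
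creates. Garner's construction and the synthetic one both adjoin
infinitesimal test objects, and one wants to know whether this changes
the meaning of a smooth functional. Theorem~\ref{thm:closed} shows
that in the Cahiers topos it does not. We introduce a class of
diffeological spaces, the \emph{steerable} ones, which contains all
manifolds, convenient vector spaces and regular Lie groups. It is
closed under products, sums, retracts and gluing by partitions of
unity. We prove that it is an exponential ideal both in diffeological
spaces and in the Cahiers topos, with the same exponentials. The
choice of model matters: in Dubuc's topos of germ-determined
$C^\infty$-rings, agreement with diffeology fails already for
functionals on $\{0,1\}^\NN$.

The closest earlier result is the theorem of Kock and
Reyes~\cite{Kock,KR} that convenient vector spaces embed in the
Cahiers topos with their exponentials. Nishimura~\cite{Nishimura}
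proposed an extension to a cartesian closed category of Fr\"olicher
spaces, conditional on a functoriality conjecture. Giotopoulos and
Sati~\cite{GS} develop field theory in the Cahiers topos, and with
Khavkine and Schreiber~\cite{GKSS} prove that the limits defining
infinite jet bundles survive the passage to it. At first order,
Christensen and Wu~\cite{CW} compute the tangent bundle of
$C^\infty(X,\RR^n)$ for any diffeological $X$, and
Blohmann~\cite{Blohmann} treats spaces of sections over a manifold.
Our first proof constructs formal coordinates from symmetric cubes in
the iterated tangent bundles; it adapts an idea developed for
manifolds by Bertram~\cite{Bertram}. Our second replaces local charts,
which function spaces usually lack, by a linear encoding of paths.
This is modelled on Milnor's regularity condition for Lie
groups~\cite{Milnor}.

Section~\ref{sec:background} fixes notation and defines kinematic
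tangent categories. Section~\ref{sec:formal} constructs the formal
coordinates, and Section~\ref{sec:embed} uses them to prove the
embedding theorem. Section~\ref{sec:steer} introduces steerable
spaces, and Section~\ref{sec:closed} identifies their synthetic
function spaces.

\section{Background}\label{sec:background}

Let $\cat{Euc}$ be the category of open subsets of the spaces $\RR^n$
and smooth maps. Sheaves on $\cat{Euc}$ are \emph{smooth sets}. The
concrete ones are the diffeological spaces, and their sections are
called \emph{plots}. They form a full subcategory $\cat{Diff}$, closed
under limits, sums and exponentials. Unless qualified, manifolds are
finite-dimensional, Hausdorff and second countable.

We regard convenient vector spaces as diffeological spaces, and use
the following facts from~\cite[Chapter~I]{KM}. Smooth maps between
them obey the chain rule and Taylor's formula with smooth remainder.
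They are closed under direct sums, under limits of diagrams of smooth
linear maps, and under $V\mapsto V^U$ for $U\in\cat{Euc}$. Hence they
are closed under $V\mapsto V^X$ for every $X\in\cat{Diff}$. A plot of
a direct sum lies locally in a finite subsum.

A \emph{Weil algebra} is a finite-dimensional commutative real algebra
$A=\RR\oplus\m_A$ with $\m_A$ a nilpotent ideal. These form a category
$\cat{Weil}$, whose finite connected limits are computed in vector
spaces. We put
\[
 A_{n,k}=\RR[z_1,\dots,z_n]/(z_1,\dots,z_n)^{k+1},\qquad
 W_n=A_{n,1},\qquad W=W_1 .
\]
Every Weil algebra is a quotient of some $A_{n,k}$. Sending $z_i$ to
the sum of its $k$ copies identifies $A_{n,k}$ with an algebra of
invariants:
\begin{equation}\label{eq:inv}
 A_{n,k}\cong (W_n^{\otimes k})^{S_k}.
\end{equation}
Indeed, the monomials of degree at most $k$ go to non-zero multiples
of the orbit sums of monomials.

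A functor $\cat{Weil}\to\cat{Set}$ is \emph{exact} if it preserves
finite connected limits. It then preserves injections and the
limit~\eqref{eq:inv}. For any real vector space $V$, the functor
$V\otimes\m\colon A\mapsto V\otimes\m_A$ is exact and preserves
surjections.

\begin{Defn}
The \emph{Cahiers topos} $\E$ is the category of sheaves on the
following site~\cite{Dubuc,KR}. Its objects are the
$U\times\Spec A$, for $U\in\cat{Euc}$ and $A\in\cat{Weil}$. Its maps
are dual to the maps of $C^\infty$-rings between the algebras
$C^\infty(U)\otimes A$, and its covers are induced by open covers of
$U$. An object $M\in\E$ is \emph{microlinear} if
$A\mapsto M^{\Spec A}$ preserves finite connected limits.
\end{Defn}

This is a well-adapted model, with embedding
$\iota\colon\cat{Man}\to\E$ and line $R=\iota\RR$. We write
$D=\Spec W$ and $D_{n,k}=\Spec A_{n,k}$. The microlinear objects are
closed under limits and under $M\mapsto M^Z$. They form a tangent
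category $\cat{Mic}$ with $T=(-)^D$; see~\cite[Section~5]{CC}.
Restriction to $\cat{Euc}$ gives a functor $\rho$ from $\E$ to smooth
sets.

For $u\in U$, the \emph{stalk} of $M\in\E$ at $(U,u)$ is the functor
$A\mapsto\colim_{u\in U'\subseteq U}M(U'\times\Spec A)$. Stalks
preserve finite limits and jointly reflect isomorphisms, and the
stalks of a microlinear object are exact. We call $M$ \emph{formally
smooth} if its stalks preserve surjections. The next lemma is the
usual argument by small extensions~\cite{Schlessinger}.

\begin{Lemma}\label{lem:compare}
Let $f\colon G\to G'$ be a map of exact functors.
\begin{enumerate}[(i)]
\item If $f$ is injective at $\RR$ and $W$, then it is injective.
\item If $f$ is bijective at $\RR$ and $W$, and $G$ preserves
surjections, then $f$ is invertible.
\end{enumerate}
Consequently, a map of microlinear objects with formally smooth domain
is invertible as soon as it is bijective on sections over each $U$ and
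each $U\times D$.
\end{Lemma}
\begin{proof}
If $A\ne\RR$, choose a one-dimensional ideal $I$ with $\m_AI=0$. Then
$A\times_{A/I}A\cong A\times_\RR W$ over the first factor. So the
fibre of $G(A)\to G(A/I)$ through any $\xi$ is in bijection with the
fibre of $G(W)\to G(\RR)$ over the image of $\xi$, naturally in $G$.
Both claims follow by induction on $\dim A$. For the consequence,
apply (ii) to stalks.
\end{proof}

We use tangent categories and tangent functors as
in~\cite[Section~2]{Garner}; negatives are not assumed. A
\emph{tangent algebra} is a tensor product
$B=W_{n_1}\otimes\dots\otimes W_{n_k}$, with its basis of monomials.
Let $\W$ be the category of tangent algebras and homomorphisms with
coefficients in $\NN$. Its \emph{tangent limits} are the fibre powers
$W_n\otimes B$ of $W\otimes B\to B$, and the equalisers expressing
universality of the vertical lift, tensored with any $B$.

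By the theorem of Leung~\cite{Leung}, in the form
of~\cite[Section~3]{Garner}, a tangent structure is the same thing as
an action $(B,X)\mapsto T^BX$ of $\W$ that preserves tangent limits in
$B$. Tangent functors are the maps of actions. Here $T^{W_n}=T_n$ is
the $n$-th fibre power of $T$.

\begin{Defn}
Let $\C$ be a subcategory of $\cat{Diff}$ containing $\cat{Euc}$ and
every plot of each of its objects. Suppose that $\C$ has a tangent
structure extending the usual one on $\cat{Euc}$. We call $\C$
\emph{kinematic} if, for every $X\in\C$:
\begin{enumerate}
\item[(K1)] each plot of $T_2X$ factors locally through
$T_2P\colon T_2U\to T_2X$ for some plot $P\colon U\to X$;
\item[(K2)] if $P,Q$ are plots of $X$ with $TP(u,v)=TQ(u',v')$, then
$TP(u,\lambda v)=TQ(u',\lambda v')$ for every $\lambda\in\RR$.
\end{enumerate}
\end{Defn}

Since $\C(U,X)$ is the set of plots from $U$, any limit in $\C$ is
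also a limit in $\cat{Diff}$.

\begin{Exs}\label{ex:kin}\hfill
\begin{enumerate}[(i)]
\item Manifolds modelled on convenient vector spaces, with the
kinematic tangent bundle of~\cite{KM}, form a kinematic tangent
category. In a chart, a plot $(x(u),v(u),w(u))$ of $T_2X$ factors
through $T_2P$ for $P(u,s,t)=x(u)+sv(u)+tw(u)$.
\item Blohmann's elastic spaces form a full subcategory of
$\cat{Diff}$, with tangent bundle $TX=\colim_{U\to X}TU$. That this
is a tangent category is the main theorem stated in~\cite{Blohmann},
whose proof is deferred there to a longer paper; we use it only in
this example and its applications. The first elasticity axiom gives
$T_2X\cong\colim_{U\to X}T_2U$, and hence (K1). Scalar multiplication
passes to the colimit, which gives (K2).
\item The steerable spaces of Section~\ref{sec:steer} form a cartesian
closed kinematic tangent category, by Corollary~\ref{cor:ccc}.
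\end{enumerate}
\end{Exs}

\section{Tangent spaces as formal spaces}\label{sec:formal}

Fix a kinematic tangent category $\C$. Our aim is to show that its
iterated tangent bundles look, along any germ of a plot, like those
of a vector space.

\begin{Lemma}\label{lem:plots}
Let $X\in\C$.
\begin{enumerate}[(i)]
\item If $(\eta,v)$ is a plot of $T_2X$, then locally there is a plot
$w$ of $T(TX)$ with $p_{TX}w=\eta$ and $Tp_X\,w=v$.
\item For any tangent algebra $B$, each plot of $T^BX$ factors locally
through $T^BP$ for some plot $P$ of $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) holds in $\cat{Euc}$, and so in general by (K1).

For (ii), the case $B=W$ follows from (K1) applied to a diagonal pair.
We treat $B=W_n$ by induction, for all $X$ at once. Given a plot
$(v_1,\dots,v_n)$ of $T_nX$, use (i) to lift $v_2,\dots,v_n$ to
tangent vectors $w_2,\dots,w_n$ of $TX$ at $v_1$. Locally
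$(w_2,\dots,w_n)$ factors through $T_{n-1}Q$ for a plot $Q$ of $TX$,
and $Q$ factors through some $TP$. Applying $p_{TX}$ and $Tp_X$ shows
that $(v_1,\dots,v_n)$ factors through $T_nP$. The general case follows
by induction on the number of tensor factors.
\end{proof}

\begin{Defn}
A homomorphism $h\colon B\to B'$ of tangent algebras is \emph{tame} if,
whenever $x$ and $y$ are generators from the same tensor factor of
$B$, every monomial occurring in $h(x)$ annihilates every monomial
occurring in $h(y)$.
\end{Defn}

Thus a tame map satisfies the relations of $B$ without any
cancellation. Tame maps are closed under composition and tensor
product. They form a category $\Tm$ containing $\W$. Each tame $h$ is
a composite of three maps
\[
 x\mapsto\textstyle\sum_\mu y_{x,\mu},\qquad
 y_{x,\mu}\mapsto h_{x,\mu}\,y_{x,\mu},\qquad
 y_{x,\mu}\mapsto\mu .
\]
Here $\mu$ runs over the monomials occurring in $h(x)$, with
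coefficients $h_{x,\mu}$, and the new generators $y_{x,\mu}$ are grouped
into tensor factors as the $x$ are. The first and last maps lie in
$\W$.

\begin{Lemma}\label{lem:tame}
For $X\in\C$ and tame $h\colon B\to B'$, there is a unique smooth map
$h_X\colon T^BX\to T^{B'}X$ with
$h_X\circ T^BP=T^{B'}P\circ h_U$ for all plots $P\colon U\to X$.
Here $h_U$ is the usual action of $h$ on $B$-points of $U$.
\end{Lemma}
\begin{proof}
Uniqueness and smoothness follow from Lemma~\ref{lem:plots}. The maps
$h$ for which $h_X$ exists are closed under composition and include
those of $\W$. By the factorisation above, it remains to rescale a
single generator. Using a symmetry, we may write $B=W_n\otimes B_0$
with this generator in the first factor. Now apply (K2) to
$T^{B_0}X$.
\end{proof}

By uniqueness, the maps $h_X$ are functorial in $h$, natural in $X$,
and compatible with $T^{B}T^{B_0}X\cong T^{B\otimes B_0}X$.

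\begin{Defn}
A \emph{pointed model} is a functor $F\colon\Tm\to\cat{Set}$ that
preserves tangent limits and has $F(\RR)=1$.
\end{Defn}

The set $V=F(W)$ is then a real vector space, because $F(W_n)=V^n$ and
all linear substitutions $W_n\to W_{n'}$ are tame. For $\eta\in V$, let
$F^{(\eta)}(B)$ be the fibre of $F(B\otimes W)\to F(W)$ over $\eta$.
This is again a pointed model, and it has a projection
$p\colon F^{(\eta)}\to F$.

If $x$ is the germ at $u\in U$ of a plot of $X$, let $F_x(B)$ be the
set of germs at $u$ of plots of $T^BX$ lying over $x$. This is a
pointed model, and we put $V_x=F_x(W)$. An element $\eta\in V_x$ is a
germ of a plot of $TX$, and $(F_x)^{(\eta)}=F_\eta$. When $X$ is
Euclidean, $F_x=V_x\otimes\m$.

A \emph{$k$-cube} of $F$ is an element $\xi\in F(W^{\otimes k})$.
Writing $\varepsilon_1,\dots,\varepsilon_k$ for the generators, its
faces $d_i\xi$ are obtained by putting $\varepsilon_i=0$. A
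\emph{boundary} is a family of $k$ cubes of dimension $k-1$ that agree
on their common faces. A \emph{filler} is a $k$-cube with those faces.

\begin{Lemma}\label{lem:oplus}
For $k\geqslant1$ there is an operation
$\oplus\colon F(W^{\otimes k})\times V\to F(W^{\otimes k})$, natural in
the pointed model $F$, with the following properties. We have
$\xi\oplus0=\xi$, and $v\mapsto\xi\oplus v$ is a bijection from $V$ to
the set of cubes having the same boundary as $\xi$. In $V\otimes\m$,
we have $\xi\oplus v=\xi+v\varepsilon_1\cdots\varepsilon_k$.
\end{Lemma}
\begin{proof}
For $k=1$, use addition. For $k\geqslant2$, let $\eta\in V$ be the
edge of $\xi$ in the last direction, so that $\xi$ is a $(k-1)$-cube of
$F^{(\eta)}$. Universality of the vertical lift gives a natural
bijection $v\mapsto w(v,\eta)$ from $V$ to the kernel of
$p\colon F^{(\eta)}(W)\to V$, with $w(0,\eta)=0$. Define $\xi\oplus v$
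to be $\xi\oplus w(v,\eta)$, computed in $F^{(\eta)}$.

By induction, the cubes sharing the first $k-1$ faces of $\xi$ are
exactly the $\xi\oplus w$, for unique $w\in F^{(\eta)}(W)$. By
naturality, the last face of $\xi\oplus w$ is $d_k\xi\oplus p(w)$. This
equals $d_k\xi$ exactly when $p(w)=0$. The formula in $V\otimes\m$
follows by the same induction.
\end{proof}

\begin{Lemma}\label{lem:fill}
In each $F_x$, every boundary has a filler. If a permutation
$\sigma\in S_k$ fixes the boundary of a $k$-cube, then it fixes the
cube.
\end{Lemma}
\begin{proof}
We prove the first claim by induction on $k$, for all $X$ and $x$; it
is trivial for $k=1$. Let $(\xi_1,\dots,\xi_k)$ be a boundary with last
edge $\eta$. Its first $k-1$ members form a boundary in $F_\eta$, which
has a filler $\xi$. The cubes $d_k\xi$ and $\xi_k$ have the same
boundary, so $\xi_k=d_k\xi\oplus v$ for some $v$. By
Lemma~\ref{lem:plots}(i), $v=p(w)$ for some $w\in F_\eta(W)$. Then
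$\xi\oplus w$, computed in $F_\eta$, is a filler.

For the second claim, write $\sigma\xi=\xi\oplus v$. Filling faces in
order of increasing dimension, we obtain a $(k+1)$-cube with last face
$\xi$ and last edge $v$. By Lemma~\ref{lem:plots}(ii), $\xi$ and $v$
therefore lie in the image of a single map $F_{x'}\to F_x$ induced by
a plot, where $F_{x'}=V_{x'}\otimes\m$. The identities
\[
 \sigma(\xi\oplus jv)=\sigma\xi\oplus jv,\qquad
 (\xi\oplus v)\oplus jv=\xi\oplus(j+1)v
\]
hold in $F_{x'}$, and so they hold in $F_x$. Hence
$\sigma^j\xi=\xi\oplus jv$ for all $j\geqslant0$. Taking $j$ to be the
order of $\sigma$ gives $jv=0$, so $v=0$.
\end{proof}

\begin{Prop}\label{prop:chart}
For every germ $x$ there is an isomorphism $V_x\otimes\m\cong F_x$ of
functors on $\Tm$.
\end{Prop}
\begin{proof}
Write $F=F_x$ and $V=V_x$, and choose a basis $(v_i)$ of $V$. We choose
$k$-cubes $c(i_1,\dots,i_k)$ such that $c(i)=v_i$, taking a face
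deletes the corresponding index, and permuting directions permutes
the indices. This is done by induction on $k$. For one tuple in each
$S_k$-orbit, choose a filler of the prescribed boundary. By
Lemma~\ref{lem:fill}, a filler exists and is fixed by the stabiliser
of the tuple. So the choice extends equivariantly.

Let $V_0\cong\RR^n$ be spanned by $n$ of the basis vectors. Since
$F(W_n^{\otimes k})$ is an iterated fibre power, the corresponding
cubes assemble into an $S_k$-invariant element
$c_k\in F(W_n^{\otimes k})$. Augmenting one tensor factor sends $c_k$
to $c_{k-1}$.

Call an element of $V_0\otimes\m_B$ \emph{simple} if the monomials
occurring in it annihilate each other. A $k$-tuple of simple elements
is the same thing as a tame map $W_n^{\otimes k}\to B$. Let
$\chi(\xi_1,\dots,\xi_k)\in F(B)$ be the image of $c_k$ under this map.
It is symmetric in the $\xi_j$. It is unchanged by deleting a zero
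entry or by enlarging $V_0$. We claim also that
\begin{equation}\label{eq:merge}
 \chi(\xi_1,\dots,\xi_{k-1},\xi_k)=\chi(\xi_1,\dots,\xi_{k-1}+\xi_k)
\end{equation}
if all the monomials occurring in $\xi_{k-1}$ or $\xi_k$ annihilate
each other. In that case the $\xi_j$ define a tame map
$W_n^{\otimes(k-2)}\otimes W_{2n}\to B$. The two sides
of~\eqref{eq:merge} are the images under it of two elements of
$F(W_n^{\otimes(k-2)}\otimes W_{2n})$. One comes from $c_k$ along the
quotient $W_n\otimes W_n\to W_{2n}$. The other comes from $c_{k-1}$
along the map $W_n\to W_{2n}$ given by $z_i\mapsto z_i+z_{n+i}$. Both
are sent to $c_{k-1}$ by each of the two projections $W_{2n}\to W_n$.
Since $F$ preserves the fibre powers, they are equal. This proves the
claim.

Using~\eqref{eq:merge}, we can split each $\xi_j$ into monomial terms
and then collect the terms having the same monomial. Hence
$\chi(\xi_1,\dots,\xi_k)$ depends only on $\sum_j\xi_j$. Every element
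is a sum of simple ones, and tame maps preserve simplicity. So we
obtain a natural transformation $\chi\colon V\otimes\m\to F$, which is
the identity at $W$.

Every boundary in $V\otimes\m$ has a filler. By Lemma~\ref{lem:oplus}
and induction on $k$, the map $\chi$ is therefore bijective on
$k$-cubes. Taking fibre powers, it is bijective at every $B$.
\end{proof}

These coordinates depend on choices. The next result will show that
changes of coordinates are defined on all Weil algebras.

\begin{Prop}\label{prop:extend}
Let $V$ be a real vector space and $G\colon\cat{Weil}\to\cat{Set}$ an
exact functor. Every natural transformation
$\varphi\colon V\otimes\m\to G$ on $\Tm$ extends uniquely to
$\cat{Weil}$.
\end{Prop}
\begin{proof}
Since $V$ is the filtered union of its finite-dimensional subspaces,
we may take $V=\RR^n$. Then
$V\otimes\m=\colim_k\cat{Weil}(A_{n,k},-)$, so a transformation on
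$\cat{Weil}$ is a compatible sequence of elements $g_k\in G(A_{n,k})$.

Let $s_k\in V\otimes\m_{W_n^{\otimes k}}$ be the image of
$(z_1,\dots,z_n)$ under~\eqref{eq:inv}. The element $\varphi(s_k)$ is
$S_k$-invariant, so it comes from a unique $g_k\in G(A_{n,k})$. Any
extension of $\varphi$ must be given by these $g_k$. They are
compatible, since $s_k$ restricts to $s_{k-1}$ and $G$ preserves
injections. The resulting transformation agrees with $\varphi$ on each
$s_k$. It therefore agrees with $\varphi$ on all of $\Tm$, because
every element of $V\otimes\m_B$ is the image of some $s_k$ under a tame
map.
\end{proof}

\section{An embedding theorem for kinematic tangent categories}
\label{sec:embed}

We first construct a microlinear object $KX$ that ignores the
diffeology of $X$, and then cut it down to the required object $JX$.

Call a functor $\cat{Weil}\to\cat{Set}$ a \emph{formal space} if it is
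a coproduct of functors $V\otimes\m$. Formal spaces are exact. They
are closed under $G\mapsto G(-\otimes A')$, since
\[
 V\otimes\m_{A\otimes A'}\cong
 (V\otimes\m_{A'})\times(V\otimes A'\otimes\m_A).
\]
By Proposition~\ref{prop:extend}, restriction to $\Tm$ is fully
faithful on formal spaces. By Proposition~\ref{prop:chart}, applied to
plots with domain $\RR^0$, the set-valued functor $B\mapsto T^BX$ is
the restriction of a formal space $\widehat X$. Full faithfulness makes
$X\mapsto\widehat X$ a functor, with isomorphisms
\begin{equation}\label{eq:hat}
 \widehat{T^BX}\cong\widehat X(-\otimes B)
\end{equation}
natural in $X\in\C$ and $B\in\W$ and compatible with the action. For
$U\in\cat{Euc}$, the set $\widehat U(A)$ is the usual set of $A$-points
of $U$.

For an object $S$ of the Cahiers site, let $\widehat S(A)$ be the set
of maps $\Spec A\to S$. Define $KX(S)=\Nat(\widehat S,\widehat X)$.
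Since $\otimes$ is the coproduct in $\cat{Weil}$, we have
\[
 KX(U\times\Spec A)=\Nat\bigl(\widehat U,\widehat X(-\otimes A)\bigr).
\]
This is a sheaf, as $\widehat U$ is the coproduct of the formal
neighbourhoods of the points of $U$. It is microlinear, as $\widehat X$
is exact. The isomorphisms~\eqref{eq:hat} give
$K(T^BX)\cong(KX)^{\Spec B}$, making $K$ a map of $\W$-actions.

A plot $\sigma\colon U\to T^BX$ determines a section $\widehat\sigma$
of $KX$ over $U\times\Spec B$. We recover $\sigma$ from it by
evaluating at $\RR$. Call the sections $\widehat\sigma$ \emph{smooth}.
A plot $g\colon U\to T^BU'$ is the same thing as a map
$g\colon U\times\Spec B\to U'$ of the site. For a plot
$P\colon U'\to X$, the section determined by $T^BP\circ g$ is the
pullback $g^*\widehat P$. So Lemma~\ref{lem:plots} gives:
\begin{equation}\label{eq:smooth}
 \text{a section over $U\times\Spec B$ is smooth iff it is locally of
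 the form $g^*\widehat P$.}
\end{equation}
It follows that smooth sections are stable under pullback along
\emph{every} map $U_1\times\Spec B_1\to U\times\Spec B$ of the site,
for tangent algebras $B_1$ and $B$. It also follows that a tame map
$h$ acts on smooth sections by $h_X$.

\begin{Defn}
A section of $KX$ over $U\times D_{n,k}$ is \emph{basic} if its
pullback to $U\times\Spec W_n^{\otimes k}$ is smooth. We let $JX$ be
the subsheaf of $KX$ generated by the basic sections.
\end{Defn}

\begin{Prop}\label{prop:stalk}
The stalk of $JX$ at $(U,u)$ is isomorphic to
$\coprod_xV_x\otimes\m$, where $x$ runs over the germs at $u$ of plots
of $X$. The sections of $JX$ over $U\times\Spec B$, for a tangent
algebra $B$, are exactly the smooth ones.
\end{Prop}
\begin{proof}
Let $G_x$ be the part of the stalk of $KX$ lying over $\widehat x$. It
is exact, and its restriction to $\Tm$ contains $F_x$. By
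Propositions~\ref{prop:chart} and~\ref{prop:extend}, this inclusion
extends to a map $V_x\otimes\m\to G_x$ on $\cat{Weil}$. It is injective
by Lemma~\ref{lem:compare}(i). Let $H_x$ be its image, which restricts
to $F_x$ on $\Tm$. It suffices to show that the stalk of $JX$ is
$\coprod_xH_x$.

By~\eqref{eq:inv} and exactness, the germs of basic sections over
$U\times D_{n,k}$ are exactly the elements of
$\coprod_xH_x(A_{n,k})$. Since $H_x$ preserves surjections, each
$H_x(A)$ is contained in the stalk of $JX$.

Conversely, a germ of $JX$ is represented by $g^*\sigma$, where
$g\colon U\times\Spec A\to U'\times D_{n,k}$ and $\sigma$ is basic.
Choose a surjection $A_{m,l}\to A$ and an integer $r$ at least as
large as $k$, $l$ and $\dim W_m^{\otimes l}$. By the previous
paragraph, applied at the image of $u$ in $U'$, we may shrink $U$ and
$U'$ so that $\sigma$ extends to a basic section $\sigma'$ over
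$U'\times D_{n,r}$. Lifting the coordinates of $g$ from
$C^\infty(U)\otimes A$ to $C^\infty(U)\otimes A_{m,l}$ gives a map
\[
 g'\colon U\times D_{m,l}\to U'\times D_{n,r}
\]
extending $g$; here we use $r\geqslant l$.

The composite $U\times\Spec W_m^{\otimes l}\to U'\times D_{n,r}$
factors through $U'\times\Spec W_n^{\otimes r}$. Indeed, its second
component is a sum of at most $r$ terms, each a monomial times a
smooth map $U\to\RR^n$, and we assign one term to each tensor factor.
By stability of smooth sections, $g'^*\sigma'$ is basic. Its germ lies
in some $H_x(A_{m,l})$, and so the germ of $g^*\sigma$ lies in
$H_x(A)$.
\end{proof}

\begin{Thm}\label{thm:embed}
For every kinematic tangent category $\C$, the construction above
gives a faithful tangent functor $J\colon\C\to\cat{Mic}$ into the
microlinear objects of the Cahiers topos, with $\rho JX\cong X$
naturally. Moreover:
\begin{enumerate}[(i)]
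\item $J$ agrees with $\iota$ on $\cat{Euc}$, and on $\cat{Man}$ if
this is a tangent subcategory of $\C$.
\item A map $JX\to JY$ is determined by its underlying smooth map
$X\to Y$. In particular, $J$ is full if $\C$ is full in $\cat{Diff}$.
\item $J$ preserves every small limit that $T$ preserves.
\item Suppose that $\C$ is full in $\cat{Diff}$ and has finite products
preserved by $T$. Then $J$ preserves an exponential $Y^X$ of $\C$ if
and only if the canonical map $T(Y^X)\to(TY)^X$ is invertible in
$\cat{Diff}$.
\end{enumerate}
\end{Thm}
\begin{proof}
Maps of $\C$ preserve basic sections, so $J$ is a functor. By
Proposition~\ref{prop:stalk}, $\rho JX\cong X$, so $J$ is faithful; and
$JX$ is formally smooth. The stalks of $(JX)^{\Spec A}$ are given by
$A'\mapsto\coprod_xV_x\otimes\m_{A'\otimes A}$. These preserve finite
connected limits in $A$, so $JX$ is microlinear.

For a tangent algebra $B$, both $J(T^BX)$ and $(JX)^{\Spec B}$ are
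subsheaves of $(KX)^{\Spec B}$. A basic section of the former is a
section of $KX$ over $U\times D_{n,k}\times\Spec B$ whose pullback to
$U\times\Spec(W_n^{\otimes k}\otimes B)$ is smooth. This pullback is
an $S_k$-invariant section of $JX$. Since $JX$ and $KX$ are
microlinear, the original section lies in $JX$. Thus
$J(T^BX)\subseteq(JX)^{\Spec B}$. Over $U$ and over $U\times D$, both
sides consist of the plots of $T^BX$ and of $TT^BX$ respectively. So
they are equal by Lemma~\ref{lem:compare}. Hence $J$ inherits from $K$
the structure of a map of $\W$-actions, and is a tangent functor.

For (i), let $M$ be a Euclidean open set or a manifold, as appropriate.
Evaluation on Weil points gives a map $\iota M\to KM$. It lands in
$JM$, since every section of $\iota M$ factors locally through a chart.
It is invertible onto $JM$ by Lemma~\ref{lem:compare}.

For (ii), the effect of a map on plots determines its effect on smooth
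sections, by~\eqref{eq:smooth}. This determines its effect on basic
sections, since $JY$ is microlinear, and these generate $JX$.

For (iii), the comparison $J(\lim X_i)\to\lim JX_i$ is a map of
microlinear objects. It is bijective over $U$, and also over
$U\times D$ because $T$ preserves the limit. Apply
Lemma~\ref{lem:compare}.

For (iv), parts (i)--(iii) show that the sections of $(JY)^{JX}$ over
$U$ and $U\times D$ are the smooth maps $U\times X\to Y$ and
$U\times X\to TY$. So $J(Y^X)\to(JY)^{JX}$ is bijective over $U$. Over
$U\times D$, it is the effect of the canonical map on plots. Apply
Lemma~\ref{lem:compare} once more.
\end{proof}

\begin{Cor}
The tangent categories of Examples~\ref{ex:kin}(i) and (ii) embed
fully in the microlinear objects of the Cahiers topos.
\end{Cor}

\begin{Rk}
The theorem equips each object of a kinematic tangent category with
prolongations $\rho((JX)^{\Spec A})$ for all Weil algebras. These are
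functorial in $A$ and preserve finite connected limits. For $A_{n,k}$,
the prolongation is the space of symmetric elements of $T_n^kX$.
Condition (K2) is necessary for the conclusion of the theorem, since
a map $D\to JX$ can be precomposed with $d\mapsto\lambda d$.
\end{Rk}

\section{Function spaces as steerable spaces}\label{sec:steer}

Theorem~\ref{thm:embed} does not say that any exponentials exist in
$\C$. We now describe a class of spaces that contains the manifolds
and is closed under all exponentials.

\begin{Defn}
A \emph{steering} of a diffeological space $Y$ consists of a convenient
vector space $V$ and smooth maps $a\colon Y^\RR\to V$ and
$e\colon Y\times V\to Y$, such that $a$ vanishes on constant paths and
\begin{equation}\label{eq:steer}
 e(\gamma(0),a(\gamma))=\gamma(1)\qquad\text{for all }\gamma\in Y^\RR .
\end{equation}
We call $Y$ \emph{steerable} if it has a steering. Note that
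$e(y,0)=y$.
\end{Defn}

A convenient vector space is steerable, with
$a(\gamma)=\gamma(1)-\gamma(0)$ and $e(y,v)=y+v$.

\begin{Prop}\label{prop:closure}
Steerable spaces are closed under small products, small sums and
retracts. If $Y$ is steerable, then so is $Y^X$ for every
$X\in\cat{Diff}$, and so is the \emph{cozero set} $\{h\ne0\}$ of every
smooth function $h\colon Y\to\RR$.
\end{Prop}
\begin{proof}
For products and sums use $\prod_iV_i$, noting that a path in a sum
lies in one summand. For a retract, compose with the inclusion and the
retraction. For $Y^X$, use $V^X$ and apply $a$ and $e$ pointwise.

For the cozero set we use $V^\RR\times\RR^\RR$. We encode a path
$\gamma$ by
\[
 b(t)=a\bigl(s\mapsto\gamma(st)\bigr),\qquad
 c(t)=\frac1{h(\gamma(t))}-\frac1{h(\gamma(0))}.
\]
To decode an arbitrary triple $(y,b,c)$ with $h(y)\ne0$, put
\[
 \zeta(t)=e(y,b(t)-b(0)),\qquad
 q(t)=h(\zeta(t))\Bigl(\frac1{h(y)}+c(t)-c(0)\Bigr),
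\]
and $\delta=\int_0^1q'(t)^2\,dt$. We have $q(0)=1$. If $\delta<1$, then
$q$ has no zero on $[0,1]$ by the Cauchy--Schwarz inequality, so
$\zeta([0,1])$ lies in the cozero set. Choose a smooth
$\chi\colon\RR\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$,
and decode as $\zeta(\chi(\delta))$. This is smooth and always lies in
the cozero set. For an encoded path we have $\zeta=\gamma$ and
$\delta=0$, so the result is $\gamma(1)$.
\end{proof}

The proof of the next result adapts the subdivision argument in
Hurewicz's uniformisation theorem~\cite{Hurewicz}.

\begin{Prop}\label{prop:glue}
Let $(\varphi_i)_{i\in I}$ be a smooth partition of unity on $Y$ that
is locally finite along each plot. If every $Y_i=\{\varphi_i>0\}$ is
steerable, then so is $Y$.
\end{Prop}
\begin{proof}
Order $I$ totally and choose steerings $(V_i,a_i,e_i)$. Put
$\sigma_i=\varphi_i/\sum_j\varphi_j^2$. At each point, some $\sigma_i$
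is at least $1$. Choose a smooth $\beta\geqslant0$ vanishing exactly on
$(-\infty,3/4]$, and put
$\theta_i=\beta(\sigma_i)/\sum_j\beta(\sigma_j)$. Choose a smooth
$\chi$ equal to $0$ on $(-\infty,1/8]$ and to $1$ on $[1/4,\infty)$.
Define a smooth map $\bar e_i\colon Y\times V_i\to Y$ by
$\bar e_i(y,v)=e_i(y,\chi(\sigma_i(y))v)$ for $y\in Y_i$, and by
$\bar e_i(y,v)=y$ otherwise.

For a path $\gamma$, put
\[
 N(\gamma)=\sum_i\int_0^1\bigl((\sigma_i\gamma)'(t)\bigr)^2dt,\qquad
 h(\gamma)=\frac1{16(1+N(\gamma))}.
\]
These are smooth functions on $Y^\RR$. By Cauchy--Schwarz, each
$\sigma_i\gamma$ varies by less than $1/4$ on any subinterval of
$[0,1]$ of length at most $h(\gamma)$. Fix a smooth function $\kappa$
with $0\leqslant\kappa'\leqslant1$, equal to $0$ on $(-\infty,0]$ and
to $1$ on $[2,\infty)$. Put $t_k=\kappa(k\,h(\gamma))$ for $k\in\NN$.

Divide $[t_k,t_{k+1}]$ into consecutive intervals $[t^-_{k,i},t^+_{k,i}]$
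in the proportions $\theta_i(\gamma(t_k))$, and let
\[
 \gamma_{k,i}(s)=\gamma\bigl(t^-_{k,i}+(t^+_{k,i}-t^-_{k,i})\kappa(2s)\bigr).
\]
Where $\sigma_i(\gamma(t_k))>1/2$, this path lies in
$\{\sigma_i>1/4\}$, and we put $a_{k,i}(\gamma)=a_i(\gamma_{k,i})$.
Where $\sigma_i(\gamma(t_k))<3/4$, the path is constant, and we put
$a_{k,i}(\gamma)=0$. The two definitions agree on their overlap, so
$a_{k,i}$ is smooth. Locally along a plot of $Y^\RR$, only finitely
many $a_{k,i}$ are non-zero. We obtain a smooth map
$a\colon Y^\RR\to V=\bigoplus_{k,i}V_i$ that vanishes on constant
paths.

Define $e(y,(v_{k,i}))$ by applying to $y$ the maps
$\bar e_i(-,v_{k,i})$, in the lexicographic order of $(k,i)$. Locally
along a plot, all but finitely many are identities, so $e$ is smooth.
On $(\gamma(0),a(\gamma))$, the step $(k,i)$ takes $\gamma(t^-_{k,i})$
to $\gamma(t^+_{k,i})$. This gives~\eqref{eq:steer}.
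\end{proof}

\begin{Exs}\label{ex:steer}\hfill
\begin{enumerate}[(i)]
\item Every manifold is steerable, by Propositions~\ref{prop:closure}
and~\ref{prop:glue}. So is every smoothly paracompact manifold modelled
on convenient vector spaces with smooth bump functions, since it has an
atlas of cozero sets.
\item Let $G$ be a regular Lie group~\cite[Section~38]{KM}, and
$\Gamma$ a subgroup all of whose plots are locally constant. Then
$G/\Gamma$ is steerable. Take $a$ to be the right logarithmic
derivative of local lifts to $G$, and
$e(g\Gamma,b)=\mathrm{evol}(b)\,g\Gamma$. This includes $G$ itself and
the irrational tori.
\item Let $E\to M$ be a submersion of manifolds and $X\to M$ any map in
$\cat{Diff}$. The space of lifts $X\to E$ is steerable. Embed $E$ as a
closed submanifold of $\RR^N$, and let $\Pi_y$ be the orthogonal
projection onto the vertical tangent space at $y$. For
$b\in(\RR^N)^\RR$, the equation $y'=\Pi_yb(t)$ has solutions for all
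time, because their speed is bounded on compact intervals. They stay
in a fibre and depend smoothly on the data. Take $a(\gamma)=\gamma'$,
let $e$ be the solution at time $1$, and apply both pointwise on $X$.
\end{enumerate}
\end{Exs}

\section{A cartesian closed embedding}\label{sec:closed}

In this section we restrict the Cahiers site to the objects
$\RR^m\times\Spec A$; this does not change its sheaves. The functor
$\rho$ has a left adjoint $L$, obtained by sheafifying a left Kan
extension $L_0$. An element of $L_0Y(S)$ is a class $[g,P]$, where
$g\colon S\to\RR^N$ and $P\colon\RR^N\to Y$, under the relation
generated by $[\varphi g,P]=[g,P\varphi]$.

The functor $L$ is fully faithful, since $\rho L\cong1$, and it sends
a manifold $M$ to $\iota M$. It preserves finite products, since the
colimit defining $L_0Y(S)$ is sifted.

To compute $LY$ for steerable $Y$, we construct logarithms of plots.
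Fix a steering and a point $y\in Y$, and write $e_y=e(y,-)$. Maps
called \emph{pointed} send $0$ to $0$, or to $y$. For a pointed plot
$f\colon\RR^n\to Y$, put
\[
 f^\flat(z)=a\bigl(t\mapsto f(tz)\bigr).
\]
Then $f^\flat\colon\RR^n\to V$ is pointed and $f=e_yf^\flat$. Write
$f\equiv_kg$ if $f^\flat$ and $g^\flat$ have the same $k$-jet at $0$.
Define a linear map $\pi_y\colon V\to V$ by
\[
 \pi_yv=\tfrac{d}{ds}\big|_{s=0}\,a\bigl(t\mapsto e_y(stv)\bigr).
\]
It is smooth jointly in $y$ and $v$.

\begin{Lemma}\label{lem:log}
The map $\pi_y$ is idempotent. For each pointed plot
$f\colon\RR^n\to Y$, there is a unique formal power series $\log f$,
without constant term and with coefficients in the image of $\pi_y$,
whose truncation $q$ to each degree $k$ satisfies $f\equiv_ke_yq$.
Moreover, $\log(f\varphi)=(\log f)\circ\varphi$ for every pointed smooth
$\varphi\colon\RR^m\to\RR^n$, and $\log(e_yq)=q$ for every polynomial
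$q$ of the stated kind.
\end{Lemma}
\begin{proof}
Let $\Phi\colon V^\RR\to V$ be the smooth map $c\mapsto a(e_yc)$, and
put $\Lambda_kv=d\Phi(0)(t\mapsto t^kv)$. Thus $\Lambda_1=\pi_y$, which
we abbreviate to $\pi$. For pointed $p\colon\RR^n\to V$, we have
$(e_yp)^\flat=\Phi\tilde p$, where $\tilde p(z)$ is the path
$t\mapsto p(tz)$. The term of degree $k$ in the Taylor series of
$\tilde p$ is $t^k$ times that of $p$. The chain rule therefore gives:
\begin{enumerate}
\item[$(*)$] If $p$ and $q$ have the same $(k-1)$-jet, and their terms
of degree $k$ differ by $\eta$, then $e_yp\equiv_{k-1}e_yq$, and the
terms of degree $k$ of $(e_yp)^\flat$ and $(e_yq)^\flat$ differ by
$\Lambda_k\eta$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:Lambda}
 \pi\Lambda_k=\pi\qquad\text{and}\qquad\Lambda_k\pi=\Lambda_k .
\end{equation}
By~\eqref{eq:steer}, the curves $s\mapsto\Phi(t\mapsto st^kv)$ and
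$s\mapsto sv$ have the same composite with $e_y$. Their derivatives at
$0$ are $\Lambda_kv$ and $v$, so $(*)$ in degree $1$ gives the first
equation. In particular, $\pi$ is idempotent. Next let $f(s)=e_y(sv)$,
so that $f^\flat(s)=s\pi v+O(s^2)$. Then
$e_y(s^kv)=e_y(f^\flat(s^k))$. Comparing each side with the constant
curve by $(*)$ gives the second equation.

Suppose now that $f\equiv_{k-1}e_yq$, where $q$ has degree less than
$k$ and coefficients in the image of $\pi$. Let $\eta$ be the term of
degree $k$ in $f^\flat-(e_yq)^\flat$. Applying $(*)$ to $f^\flat$ and
$(e_yq)^\flat$, whose composites with $e_y$ are $f$ and $e_yq$, gives
$\eta=\Lambda_k\eta=\Lambda_k\pi\eta$. By $(*)$ again,
$f\equiv_ke_y(q+\pi\eta)$. The correction $\pi\eta$ is the only
possible one, since $\Lambda_k$ is injective on the image of $\pi$
by~\eqref{eq:Lambda}. This proves existence and uniqueness, and hence
$\log(e_yq)=q$.

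Finally, $f\equiv_kg$ implies $f\varphi\equiv_kg\varphi$, by $(*)$
applied to $f^\flat\varphi$ and $g^\flat\varphi$. The formula for
$\log(f\varphi)$ now follows from $(*)$ and uniqueness.
\end{proof}

For a Weil algebra $A$, put
\[
 T^AY=\{(y,\xi)\in Y\times(V\otimes\m_A):\pi_y\xi=\xi\}.
\]
This is a retract of $Y\times(V\otimes\m_A)$, and so is steerable.

\begin{Prop}\label{prop:normal}
Let $Y$ be steerable and $U=\RR^m$. There is a bijection
$L_0Y(U\times\Spec A)\cong\cat{Diff}(U,T^AY)$, natural in $U$ and $A$.
The presheaf $L_0Y$ is a sheaf, and $LY$ is microlinear and formally
smooth. The functor $L$ preserves small products of steerable spaces,
and $L(Y^\RR)\cong(LY)^R$.
\end{Prop}
\begin{proof}
Choose generators $b=(b_1,\dots,b_n)$ of $\m_A$. For a plot
$f\colon U\times\RR^n\to Y$, write $[f]$ for the class of $f$ with the
map $(1,b)\colon U\times\Spec A\to U\times\RR^n$. Put $x=f(-,0)$. Let
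$\log f$ be the logarithm of $f$ as a pointed plot of the steerable
space $Y^U$ at $x$. Its coefficients lie in
\[
 \Gamma_x=\{v\in V^U:\pi_{x(u)}v(u)=v(u)\text{ for all }u\}.
\]
A plot $U\to T^AY$ is precisely a pair $(x,\xi)$ with
$\xi\in\Gamma_x\otimes\m_A$.

We first record a form of Hadamard's lemma. Let $V_1$ be convenient
and $F\colon V_1\to Y$ smooth. Let $p,p'\colon U\times\RR^n\to V_1$ be
smooth maps whose Taylor series in the second variable agree on
substituting $b$. Then
\begin{equation}\label{eq:had}
 [Fp]=[Fp']\qquad\text{and}\qquad\log(Fp)(b)=\log(Fp')(b).
\end{equation}
Indeed, Taylor's formula gives a finite sum
$p-p'=\sum_lr_l(z)h_l(u,z)$, with $h_l$ smooth and $r_l$ polynomials
vanishing at $b$. Put $G(u,z,s)=p'(u,z)+\sum_ls_lh_l(u,z)$. Then $Fp$
and $Fp'$ are the restrictions of the plot $FG$ along $s=r(z)$ and
along $s=0$. These substitutions agree at $b$. This gives the first
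equation, and the second follows from Lemma~\ref{lem:log}.

Any $g\colon U\times\Spec A\to\RR^N$ extends to a smooth map
$\bar g\colon U\times\RR^n\to\RR^N$, and $[g,P]=[P\bar g]$. We send
this class to the pair $(x,\log(P\bar g)(b))$, where
$x=P\bar g(-,0)$. By~\eqref{eq:had}, the result does not depend on
$\bar g$. It respects the defining relation, since $\varphi\bar g$
extends $\varphi g$.

Conversely, given $(x,\xi)$, choose a polynomial $q$ with coefficients
in $\Gamma_x$ and $q(b)=\xi$. Send $(x,\xi)$ to $[e_xq]$. This does not
depend on $q$, by~\eqref{eq:had} for the map $F(u,v)=e(x(u),v)$ on
$\RR^m\times V$.

Since $\log(e_xq)=q$, one composite is the identity. For the other,
take $k$ with $\m_A^{k+1}=0$, and let $q$ be the truncation of $\log f$
to degree $k$. Then $f^\flat$ and $(e_xq)^\flat$ have the same $k$-jet,
so~\eqref{eq:had} gives
\[
 [f]=[e_xf^\flat]=[e_x(e_xq)^\flat]=[e_xq].
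\]
The assignment $(x,\xi)\mapsto[e_xq]$ commutes with substitution in $u$
and with polynomial substitution in $z$. So it is natural in $U$ and
in $A$.

It follows that $L_0Y$ is a sheaf. Its sections over $U\times\Spec A$
are $\coprod_x\Gamma_x\otimes\m_A$, which shows that it is microlinear
and formally smooth. For the last two claims, use the induced
steerings of $\prod_iY_i$ and $Y^\RR$. The comparison maps then become
the bijections
$\cat{Diff}(U,\prod_iT^AY_i)\cong\prod_i\cat{Diff}(U,T^AY_i)$ and
$\cat{Diff}(U,(T^AY)^\RR)\cong\cat{Diff}(U\times\RR,T^AY)$.
\end{proof}

For a convenient vector space $V$, the logarithm is the Taylor series
without its constant term. We thus recover the formula
$LV(U\times\Spec A)=V^U\otimes A$ of~\cite{Kock,KR}.

\begin{Thm}\label{thm:closed}
Let $Y$ be a steerable space and let $Z$ be any object of the Cahiers
topos. Then $Y'=\rho((LY)^Z)$ is a steerable diffeological space, and
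the counit
\[
 LY'\longrightarrow(LY)^Z
\]
is invertible. Thus $L$ identifies the steerable spaces with an
exponential ideal of $\E$ that consists of microlinear objects and
contains all manifolds.
\end{Thm}
\begin{proof}
Choose a steering $(V,a,e)$ of $Y$, and put $M=(LY)^Z$ and
$N=(LV)^Z$. Write $Z$ as a colimit of objects $U\times\Spec A$. By
Proposition~\ref{prop:normal}, $Y'=\rho M$ is a limit of spaces
$(T^AY)^U$, and so is diffeological. Likewise $V'=\rho N$ is a limit of
spaces $(V\otimes A)^U$ along smooth linear maps, and so is convenient.

Call a pair $(M_1,N_1)$ of objects of $\E$ \emph{steered} when it is
equipped with the following data. First, $N_1$ is an $R$-module, and
the map $N_1\times N_1\to N_1^D$ sending $(v_0,v)$ to
$d\mapsto v_0+dv$ is invertible. Second, there are maps
$a\colon M_1^R\to N_1$ and $e\colon M_1\times N_1\to M_1$ satisfying
the two equations of a steering.

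The pair $(LY,LV)$ is steered, by Proposition~\ref{prop:normal}. On
exponentiating by $Z$, so is $(M,N)$. The functor $\rho$ preserves
products and sends $(-)^R$ to $(-)^\RR$, so it gives a steering of $Y'$
with vector space $V'$. Hence $(LY',LV')$ is steered as well. By
naturality, the counits form a map of steered pairs
\begin{equation}\label{eq:counit}
 (LY',LV')\longrightarrow(M,N).
\end{equation}

We now argue in the internal logic of $\E$. Let $(M_1,N_1)$ be steered
and let $\tau\in M_1^D$. The map $d\mapsto a(t\mapsto\tau(td))$ from $D$
to $N_1$ vanishes at $0$. It therefore has the form $d\mapsto dv$ for a
unique $v\in N_1$, and $\tau(d)=e(\tau(0),dv)$. Thus
$\tau\mapsto(\tau(0),v)$ exhibits $M_1^D$ as a retract of
$M_1\times N_1$, naturally in maps of steered pairs.

Both components of~\eqref{eq:counit} are bijective over each $U$, since
$\rho L\cong1$. A retract of a bijection is a bijection, so $LY'\to M$
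is also bijective over each $U\times D$. Its domain is microlinear and
formally smooth, and its codomain is microlinear. It is therefore
invertible by Lemma~\ref{lem:compare}.
\end{proof}

\begin{Cor}\label{cor:ccc}
The steerable spaces form a cartesian closed kinematic tangent
category, and $L$ is a full tangent embedding of it into $\cat{Mic}$.
This embedding preserves small products and sums. For steerable $Y$,
any $X\in\cat{Diff}$ and any Weil algebra $A$, we have
\[
 L(Y^X)\cong(LY)^{LX},\qquad L(T^AY)\cong(LY)^{\Spec A}.
\]
In particular, take two types built from manifolds by products, sums
and function spaces. The maps between their interpretations in the
Cahiers topos are exactly the smooth maps between their
interpretations in $\cat{Diff}$.
\end{Cor}
\begin{proof}
Since $L$ is fully faithful and preserves finite products,
$\rho((LY)^{LX})\cong Y^X$. By Proposition~\ref{prop:normal},
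$\rho((LY)^{\Spec A})\cong T^AY$. So Theorem~\ref{thm:closed} gives both
isomorphisms. The second shows that the image of $L$ is closed under
the action of $\W$, so it inherits the tangent structure of
$\cat{Mic}$. Condition (K1) holds by the definition of $L_0$, and (K2)
by rescaling $D$. Products are preserved by
Proposition~\ref{prop:normal}, and sums because $L$ is a left adjoint.
The last assertion follows by induction on types.
\end{proof}

\begin{Rk}
The corollary cannot be improved to include equalisers. Suppose that
the cross $X=\{xy=0\}\subseteq\RR^2$, which is Blohmann's basic
non-example~\cite{Blohmann}, belonged to a kinematic tangent category
that is full in $\cat{Diff}$. By (K1), the velocities of its two axes
at the origin would be tangent to a single plot. As a map into
$\RR^2$, that plot would be a submersion at some point, and so could
not lie in $X$.
\end{Rk}

\begin{Rk}
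Nor can the Cahiers topos be replaced by an arbitrary well-adapted
model. In $\cat{Diff}$ the space $\{0,1\}^\NN$ is discrete, so the
indicator function $\chi$ of the zero sequence is smooth. Consider
instead the topos of sheaves on germ-determined
$C^\infty$-rings~\cite{MR}. Let $S$ be dual to $C^\infty(\RR)/I$, where
$I$ consists of the functions vanishing on
$\{0\}\cup\{1/j:j\geqslant1\}$. The indicators of the points $1/j$ are
idempotents of this ring, and together they define a map
$S\to\{0,1\}^\NN$. Suppose that a map $\{0,1\}^\NN\to R$ of this topos
agreed with $\chi$ on points. Its restriction to $S$ would be
represented by a smooth function equal to $1$ at $0$ and to $0$ at
every $1/j$, which is impossible.
\end{Rk}

\begin{thebibliography}{99}

\bibitem{BH} J.~C. Baez and A.~E. Hoffnung, Convenient categories of
smooth spaces, \emph{Trans. Amer. Math. Soc.} 363 (2011), 5789--5825.

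\bibitem{Bertram} W.~Bertram, Differential geometry, Lie groups and
symmetric spaces over general base fields and rings, \emph{Mem. Amer.
Math. Soc.} 192 (2008); arXiv:math/0502168.

\bibitem{Blohmann} C.~Blohmann, Elastic diffeological spaces,
\emph{Contemp. Math.} 794 (2024), 49--86; arXiv:2301.02583.

\bibitem{CW} J.~D. Christensen and E.~Wu, Tangent spaces and tangent
bundles for diffeological spaces, \emph{Cah. Topol. G\'eom. Diff\'er.
Cat\'eg.} 57 (2016); arXiv:1411.5425.

\bibitem{CC} J.~R.~B. Cockett and G.~S.~H. Cruttwell, Differential
structure, tangent structure, and SDG, \emph{Appl. Categ. Structures}
22 (2014), 331--417.

\bibitem{Dubuc} E.~J. Dubuc, Sur les mod\`eles de la g\'eom\'etrie
diff\'erentielle synth\'etique, \emph{Cah. Topol. G\'eom. Diff\'er.} 20
(1979), 231--279.

\bibitem{Garner} R.~Garner, An embedding theorem for tangent
categories, \emph{Adv. Math.} 323 (2018), 668--687.

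\bibitem{GKSS} G.~Giotopoulos, I.~Khavkine, H.~Sati and U.~Schreiber,
Synthetic differential jet bundles are reduced, arXiv:2601.15862.

\bibitem{GS} G.~Giotopoulos and H.~Sati, Field theory via higher
geometry II: thickened smooth sets as synthetic foundations,
arXiv:2512.22816.

\bibitem{Hurewicz} W.~Hurewicz, On the concept of fiber space,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 41 (1955), 956--961.

\bibitem{Kock} A.~Kock, Convenient vector spaces embed into the Cahiers
topos, \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 27 (1986), 3--17.

\bibitem{KR} A.~Kock and G.~E. Reyes, Corrigendum and addenda to
``Convenient vector spaces embed into the Cahiers topos'', \emph{Cah.
Topol. G\'eom. Diff\'er. Cat\'eg.} 28 (1987), 99--110.

\bibitem{KM} A.~Kriegl and P.~W. Michor, \emph{The convenient setting
of global analysis}, American Mathematical Society, 1997.

\bibitem{Leung} P.~Leung, Classifying tangent structures using Weil
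algebras, \emph{Theory Appl. Categ.} 32 (2017), 286--337.

\bibitem{Milnor} J.~Milnor, Remarks on infinite-dimensional Lie groups,
in \emph{Relativity, groups and topology II}, North-Holland, 1984,
1007--1057.

\bibitem{MR} I.~Moerdijk and G.~E. Reyes, \emph{Models for smooth
infinitesimal analysis}, Springer, 1991.

\bibitem{Nishimura} H.~Nishimura, A much larger class of Fr\"olicher
spaces than that of convenient vector spaces may embed into the Cahiers
topos, arXiv:0908.0843.

\bibitem{Rosicky} J.~Rosick\'y, Abstract tangent functors,
\emph{Diagrammes} 12 (1984), JR1--JR11.

\bibitem{Schlessinger} M.~Schlessinger, Functors of Artin rings,
\emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

\end{thebibliography}
\end{document}
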